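\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cost}{\mathcal{C}}
\DeclareMathOperator{\poly}{poly}

\title{Online Random Sampling within $2+\delta$ Bits of the Entropy\\ in Optimal Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact online algorithm that samples discrete distributions $F_1,F_2,\dots$ from fair coin flips, when the probabilities are real numbers accessed through rational approximations. For any $\delta\in(0,1]$ and every $n$, the first $n$ outputs cost at most $\E[H(F_1)+\dots+H(F_n)]+2+\delta$ flips in expectation, and the algorithm stores $\lg(n^2/\delta)+O(\log\log(n/\delta))$ bits between rounds. For fixed $\delta$, this replaces the $O(\log n)$ entropy loss of Draper, Harris, and Saad (2026) by a constant arbitrarily close to that of Knuth and Yao, with the same asymptotic time and space.

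We also prove matching lower bounds. Loss $2$ cannot be attained in this model with any amount of space, and the persistent space of our algorithm is optimal in both $n$ and $\delta$ up to the additive $O(\log\log(n/\delta))$ term.
\end{abstract}

\section{Introduction}

An online random sampler turns a stream of fair coin flips into random variables $X_1,X_2,\dots$ whose distributions are revealed one at a time. In round $i$ it receives a cumulative distribution function (CDF) $F_i$ on $\Nat=\{0,1,\dots\}$, which may depend on the earlier outputs. It must return a sample whose distribution, given those outputs, is exactly $F_i$. It is never told how many rounds there will be.

Draper, Harris, and Saad~\cite{DHS26} recently showed that $O(\log n)$ bits of memory suffice to waste only $O(\log n)$ flips over $n$ rounds, even for irrational probabilities and infinite supports. Classical methods waste $O(1)$ flips, but their memory grows linearly. We show that constant waste and logarithmic memory can be had together, and we determine the best constant and the memory it requires.

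\paragraph{Entropy Cost.}
Let $T_n$ be the number of flips used in the first $n$ rounds and let $f_i(x)=F_i(x)-F_i(x-1)$. The \emph{entropy loss} is
\[
L_n=\E\Big[T_n-\sum_{i=1}^n\lg\frac1{f_i(X_i)}\Big].
\]
This equals $\E[T_n-\sum_iH(F_i)]$ whenever the Shannon entropies $H(F_i)$ have finite expectation. With exact real arithmetic and unlimited memory, Knuth and Yao~\cite{KY76} achieve $L_n<2$, and no smaller constant holds for all targets.

\paragraph{Real Probabilities and Space Cost.}
We work in the model of~\cite{DHS26}. During round $i$ the sampler can ask an oracle for any value of $F_i$ to any finite precision. Its \emph{persistent space} is the worst-case number of bits it carries to the next round, including any counter. Its \emph{temporary space} is what it uses within a round, apart from the oracle's own workspace.

\paragraph{The Source of the Logarithmic Loss.}
The sampler of~\cite{DHS26} stores its unused randomness as a uniform integer in a range of size about $i\log i$. The range has to be large so that rounding real probabilities to integers loses little. A uniform integer in that range, however, holds about $\lg i$ flips that have been paid for and not yet used. To obtain constant loss we need a state with high precision and little randomness.

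\paragraph{Key Idea: Lazy Uniform States.}
Our state describes a uniform real $U\in[0,\theta)$. We store $\theta$ to about $\lg(i/\delta)$ bits, but we draw the bits of $U$ only when they are needed. We maintain the rule that \emph{more than $k$ bits of $U$ have been drawn only if $U$ is within about $2^{-k}$ of the right endpoint $\theta$}. The number of bits drawn then has a geometric tail, and summing this tail gives the constant $2$.

\paragraph{Overview of the Algorithm.}
A round is a binary search for the output. Each step of the search deals the current interval, from left to right, to the two alternatives in dyadic pieces of finer and finer scale. For probabilities $1/3$ and $2/3$, for example, the first alternative receives $[\frac12,\frac34),[\frac78,\frac{15}{16}),\dots$ and the second receives $[0,\frac12),[\frac34,\frac78),\dots$. The pieces of the chosen alternative are then pushed together into a new interval. This never moves a point away from the right endpoint, so the rule is preserved. We choose the pieces using low-precision approximations and a small safety margin. The margin can delay a decision, but it discards no randomness, so its cost does not accumulate. At the end of the round we round the length of the interval down, at high precision, and restart from an empty state in the rare case that $U$ is cut off.

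\subsection{Main Results}

\begin{theorem}[Informal]
Exact online sampling with real probabilities is possible with total entropy loss $2+\delta$ for every $\delta>0$, and impossible with loss $2$. For $\delta\le1$, the least persistent space that achieves loss $2+\delta$ is $(1+o(1))\lg(n^2/\delta)$ bits over the first $n$ rounds.
\end{theorem}

The precise statements follow. No constant hidden in $O(\cdot)$ depends on $\delta$.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $\delta\in(0,1]$, Algorithm~\ref{alg:loop} is an exact online sampler for arbitrary CDF oracles, and
\[
L_n\le 2+\delta\qquad\text{for all }n\ge1 .
\]
This bound holds even conditionally on the targets and the outputs. In round $i$:
\begin{itemize}\itemsep0pt
\item the persistent space is at most $\lg(i^2/\delta)+O(\log\log(i/\delta))$ bits, of which $\lg i$ are a round counter;
\item the expected temporary space and operand length are $O(\log(i/\delta)+\E[\log X_i])$ bits;
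\item the expected number of oracle calls and arithmetic operations is $O(\E[\log X_i])$;
\item for efficient oracles, the expected time is at most a constant times the expected cost of $\log X_i$ calls at $X_i$ with precision $\lg((X_i+1)/\delta)$, plus one call at $X_i$ with precision $\lg(i/\delta)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\delta\le1$. Suppose that an exact online sampler for CDF oracles has $L_n\le2+\delta$ for all $n$ and all choices of targets. Then $\delta>0$, and for every $n\geq1$:
\begin{enumerate}\itemsep0pt
\item[(i)] when every target is a fair coin, the largest precision queried in a round, averaged over the first $n$ rounds, has expectation at least $\lg(n/\delta)-O(1)$;
\item[(ii)] if the round number is supplied for free, the persistent space over the first $n$ rounds is at least $\lg(n/\delta)-O(1)$;
\item[(iii)] otherwise, it is at least $\lg(n^2/\delta)-O(\log\log(n/\delta))$.
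\end{enumerate}
The space bounds hold even for samplers that only roll fair dice and are told the number of sides exactly.
\end{theorem}

For fixed $\delta$, these results improve on~\cite{DHS26} in three ways.
\begin{itemize}
\item The loss bound falls from $11\lg(n+2)$ to $2+\delta$, and every other bound in \cite[Theorem~1.2]{DHS26} is retained.
\item The persistent space is optimal including its leading constant. The high-precision oracle query, which both algorithms make in each round, is also necessary on average.
\item The expected overall space meets the lower bound of \cite[Theorem~7.3]{DHS26} for all targets (Corollary~\ref{cor:overall}). Previously this was shown for targets with polynomially bounded means.
\end{itemize}

\section{Related Work}

\paragraph{Knuth and Yao~\cite{KY76}} assign to an outcome of probability $p$ exactly $\lfloor2^kp\rfloor$ of the flip sequences of length $k$, and show that the resulting tree can be refined online. Saad and Lee~\cite{SL25} carry out this refinement along a binary search, for CDFs with exactly known finite-precision values. Our search is a version of their construction. Since $\lfloor2^kp\rfloor$ cannot be computed from approximations to $p$, we replace it by a slightly smaller quota.

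\paragraph{Han and Hoshi~\cite{HH97}} obtain loss below $3$ by repeatedly subdividing one interval. Its endpoints grow linearly in length, and in the oracle model they must be refined by querying earlier targets again (see~\cite{DHS26}). Rounding the endpoints bounds the space but gives up exactness~\cite{UL03}.

\paragraph{Draper, Harris, and Saad~\cite{DHS26}} is the closest work. It extends the recycling of uniform integers from rational targets~\cite{DS26a} to real ones, and it uses exponentially less space than batching~\cite{KS22}. We take from it the search tree, the use of leading bits to keep the search cheap, the growing precision schedule, and the device of shrinking an interval slightly and restarting on failure. Table~\ref{tab} compares the methods.

\begin{table}[H]
\centering
\caption{Exact online samplers, each configured for minimum entropy loss.}\label{tab}
\begin{tabular}{|llll|}
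\hline
\textbf{Method}&\textbf{Loss $L_n$}&\textbf{Persistent Space}&\textbf{Access to Targets}\\\hline\hline
\cite{KY76}&$<2$&linear in $n$ for rational targets&exact binary expansions\\
\cite{HH97}&$O(1)$&linear in $n$ for bounded targets&all oracles so far\\
\cite{DHS26}&$\le11\lg(n+2)$&$O(\log n)$&current oracle\\
Algorithm~\ref{alg:loop}&$\le2+\delta$&$\lg(n^2/\delta)+O(\log\log(n/\delta))$&current oracle\\\hline
\end{tabular}
\end{table}

\paragraph{Draper and Saad~\cite{DS26b}} prove that a sampler with loss $\epsilon n+o(n)$ needs at least $1/\epsilon$ states. They attach an information content to each state and study its fractional part, and we use both ideas. Their bound concerns the asymptotic loss rate of a fixed finite state set. To bound the total loss we need two further steps. We show that discarded information raises the loss \emph{above} $2$ (Theorem~\ref{thm:additive}), and that a sampler whose state set grows must pay for keeping time (Proposition~\ref{prop:clock}).

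\section{Computational Model}

\paragraph{Notation.}
As in~\cite{DHS26}, $\lg$ is the base-two logarithm and $\log x=\ln\max\{x,e\}$. A bit string $w$ has length $|w|$, value $0.w\in[0,1)$, and \emph{cell} $[0.w,\,0.w+2^{-|w|})$. The empty string is $\varnothing$. We ignore events of probability zero, such as the flips being eventually all ones.

\paragraph{Oracles.}
An oracle for $F$ is a function $\phi$ with $\phi(x,k)\in2^{-k}\mathbb Z$ and $|\phi(x,k)-F(x)|<2^{-k}$ for $x,k\in\Nat$. We call $k$ the \emph{precision}. Both $F$ and $\phi$ are $0$ at $x=-1$ and $1$ at $x=\infty$. The oracle of round $i$ is a function of the earlier outputs and of external randomness independent of the flips. It can be queried only during round $i$.

\paragraph{Running Time.}
We use a word RAM, in which the leading bits of a long number can be read without reading the rest. Let $\cost(x,\nu)$ be a bound, nondecreasing in both arguments, on the cost of a query with index at most $x$ and precision at most $\lceil\lg\nu\rceil+1$. It also bounds the cost of arithmetic on integers of magnitude $x$ and $\nu$. Following~\cite{DHS26}, the oracle is \emph{efficient} if, for $x\le x'$ and $1\le\nu\le\nu'$,
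\[
\frac{\cost(x',\nu)}{\cost(x,\nu)}\le\poly\Big(\frac{\log x'}{\log x}\Big),\qquad
\frac{\cost(x,\nu')}{\cost(x,\nu)}\le\poly\Big(\frac{\log\nu'}{\log\nu}\Big).
\]
Constants in time bounds may depend on these polynomials.

\paragraph{The Search Tree.}
The nodes are integer ranges $v=[x^-,x^+]$, the root is $[0,\infty]$, and the leaves are the singletons. An internal node has children $v0=[x^-,m]$ and $v1=[m+1,x^+]$, where $m=2x^-$ if $x^+=\infty$ and $m=\lfloor(x^-+x^+)/2\rfloor$ otherwise. The leaf $x$ has depth $O(\log x)$, and all split points on its path are at most $2x$. Given a dyadic rational $\theta\in(\frac12,1]$, the \emph{mass} of $v$ is
\[
p_v=\theta\,\big(F(x^+)-F(x^--1)\big).
\]

The algorithm uses the oracle only through two deterministic subroutines. Fix a margin $\gamma=2^{-g}$, where $g\ge2$ is an integer.

\begin{proposition}\label{prop:quota}
There is an algorithm \textsc{Quota} that, given $\phi$, $\theta$, a node $v$ of depth $d\ge1$, and $k\in\Nat$, returns an integer $N_v(k)\ge0$. These integers satisfy $N_v(0)=0$ and
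\begin{gather}
2^kp_v-1-\gamma<N_v(k)\le2^kp_v,\label{q1}\\
2N_v(k)\le N_v(k+1),\label{q2}\\
N_{v0}(k)+N_{v1}(k)\le N_v(k)\quad\text{if $v$ is internal.}\label{q3}
\end{gather}
It uses at most two queries of precision $k+d+g+4$, and $O(1)$ operations on $O(k+d+g)$-bit numbers.
\end{proposition}
\begin{proof}See Appendix~\ref{app:quota}.\end{proof}

\begin{proposition}\label{prop:round}
There is an algorithm \textsc{RoundDown}$(F,\theta,x,b)$ that, for $f(x)>0$ and an integer $b\ge1$, returns a dyadic rational $q$ with at most $b+3$ significant bits such that
\[
2^{-b-2}\le1-\frac q{\theta f(x)}\le2^{-b}.
\]
It uses $O(\log(1/f(x)))$ queries and comparisons at precision at most $\lg(1/f(x))+4$. These are followed by two queries of precision at most $\lg(1/f(x))+b+7$ and $O(1)$ arithmetic operations.
\end{proposition}
\begin{proof}See Appendix~\ref{app:round}.\end{proof}

\section{Online Random Sampling: Overview}

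A \emph{state} is a pair $(\theta,w)$, where $\theta\in(\frac12,1]$ is dyadic and $w$ is a bit string. Its \emph{point} $U$ is the real number whose binary expansion is $w$ followed by all the flips not yet read.

\begin{definition}
For fixed $\theta$, a random state $(\theta,w)$ is \emph{valid} if its point $U$ is uniform on $[0,\theta)$ and
\begin{equation}\label{eq:valid}
\theta-U\le(1+\gamma)\,2^{1-|w|}.
\end{equation}
\end{definition}

The state $(1,\varnothing)$ is valid. Algorithm~\ref{alg:loop} starts from it and calls \textsc{Sample} (Algorithm~\ref{alg:sample}) once per round, with a slowly growing precision $b$. We analyze one call in Section~\ref{sec:single} and the loop in Section~\ref{sec:loop}.

\begin{algorithm}[H]
\caption{Online random sampling with total entropy loss at most $2+\delta$.}\label{alg:loop}
\begin{algorithmic}[1]
\Require $\delta\in(0,1]$, which fixes the constants $g=\lceil\lg(3/\delta)\rceil$ and $\gamma=2^{-g}$
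\State $(\theta,w)\gets(1,\varnothing)$
\For{$i=1,2,\dots$}
\State $a_i\gets\lfloor\lg i\rfloor+1+g$;\quad $b_i\gets a_i+3\lceil\lg a_i\rceil$
\State \textbf{Receive} an oracle for $F_i$
\State $(X_i,(\theta,w))\gets\textsc{Sample}(F_i,(\theta,w),b_i)$
\State \textbf{Emit} $X_i$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{One round of sampling with a lazy uniform state.}\label{alg:sample}
\begin{algorithmic}[1]
\Procedure{Sample}{$F,(\theta,w),b$}
\State $(X,u)\gets\textsc{Search}(F,(\theta,w))$
\State \Return $(X,\ \textsc{Recycle}(F,\theta,X,u,b))$
\EndProcedure
\Statex
\Procedure{Search}{$F,(\theta,w)$}
\State $v\gets[0,\infty]$, $k\gets0$, $Z\gets0$
\While{$v$ is not a leaf}
\If{$Z\ge N_{v0}(k)+N_{v1}(k)$}
\State $k\gets k+1$
\State $Z\gets2Z+(\text{bit $k$ of $w$ if $k\le|w|$, otherwise a fresh flip})$
\ElsIf{$Z<N_{v0}(k)+2N_{v1}(k-1)$}
\State $Z\gets Z-2N_{v1}(k-1)$;\quad $v\gets v0$
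\Else
\State $Z\gets Z-N_{v0}(k)$;\quad $v\gets v1$
\EndIf
\EndWhile
\State $u\gets$ the $k$-bit representation of $Z$, followed by the unread bits of $w$
\State \Return (the element of $v$, $u$)
\EndProcedure
\Statex
\Procedure{Recycle}{$F,\theta,X,u,b$}
\State $q\gets\textsc{RoundDown}(F,\theta,X,b)$
\While{$0.u<q<0.u+2^{-|u|}$}
\State append a fresh flip to $u$
\EndWhile
\If{$0.u<q$}
\State write $q=2^{-z}\theta'$ with $z\in\Nat$ and $\theta'\in(\frac12,1]$
\State \Return ($\theta'$, $u$ without its first $z$ bits)
\Else
\State \Return $(1,\varnothing)$\Comment{restart}
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{Single Variable Sampling with Lazy Uniform States}\label{sec:single}

Fix $\theta$, $b$, and the oracle. Consider a call to \textsc{Sample} on a valid state $(\theta,w)$ with point $U$.

We first describe the map that \textsc{Search} applies at an internal node $v$. Put $\alpha_k=2^{-k}N_{v0}(k)$ and $\beta_k=2^{-k}N_{v1}(k)$. By Proposition~\ref{prop:quota}, these sequences start at $0$, are nondecreasing, and tend to $p_{v0}$ and $p_{v1}$. For $k\ge1$, translate the two \emph{pieces of level $k$} as follows:
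\begin{align*}
[\alpha_{k-1}+\beta_{k-1},\ \alpha_k+\beta_{k-1})&\longrightarrow[\alpha_{k-1},\alpha_k)\subseteq[0,p_{v0})&&\text{at child }v0,\\
[\alpha_k+\beta_{k-1},\ \alpha_k+\beta_k)&\longrightarrow[\beta_{k-1},\beta_k)\subseteq[0,p_{v1})&&\text{at child }v1.
\end{align*}
The pieces partition $[0,p_v)$. We thus obtain a measure-preserving bijection from $[0,p_v)$ to the disjoint union of $[0,p_{v0})$ and $[0,p_{v1})$.

\begin{lemma}\label{lem:gap}
If a point $y$ in a piece of level $k$ is sent to the point $y'$ at the child $v'$, then
\[
p_{v'}-y'\le p_v-y\qquad\text{and}\qquad p_{v'}-y'\le(1+\gamma)2^{1-k}.
\]
\end{lemma}
\begin{proof}
The shift $y-y'$ is $\beta_{k-1}\le p_{v1}$ if $v'=v0$, and $\alpha_k\le p_{v0}$ if $v'=v1$. In both cases it is at most $p_v-p_{v'}$, which is the first claim. The second follows from $y'\ge2^{1-k}N_{v'}(k-1)$ and~\eqref{q1}.
\end{proof}

\begin{proposition}\label{prop:search}
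\textsc{Search} halts almost surely and returns $X\sim F$. Let $p=\theta f(X)$, and let $V$ be the real whose expansion is $u$ followed by the unread flips. Given $X$, the point $V$ is uniform on $[0,p)$. The search reads $|u|-|w|$ fresh flips, and
\begin{equation}\label{eq:gap}
p-V\le(1+\gamma)2^{1-|u|},\qquad |u|\ge\lg(1/p).
\end{equation}
\end{proposition}
\begin{proof}
Start with $U$ at the root and apply the bijections repeatedly. Write $U_v$ for the image at a node $v$ on the resulting path. The only infinite path in the tree has masses tending to zero, so a leaf is reached almost surely. As the maps preserve measure, the leaf is $x$ with probability $f(x)$, and the image there is uniform on $[0,\theta f(x))$.

We claim that \textsc{Search} follows this path, with two invariants:
\begin{enumerate}\itemsep0pt
\item[(a)] the first $k$ bits of $U_v$ represent $Z$, and its later bits are those of $U$;
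\item[(b)] if $v$ is internal and $k\ge1$, then $U_v\ge\alpha_{k-1}+\beta_{k-1}$.
\end{enumerate}
Both hold initially. By (a), the first test succeeds exactly when $U_v\ge\alpha_k+\beta_k$, and then incrementing $k$ preserves the invariants. This happens finitely often at each node, because $U_v<p_v$. If the first test fails, then $k\ge1$, and by (b) the point lies in a piece of level $k$. The second test identifies that piece, and the update of $Z$ performs its translation. The shift is a multiple of $2^{-k}$, so (a) is preserved. At the child $v'$ we have $U_{v'}\ge2^{1-k}N_{v'}(k-1)$, so~\eqref{q3} gives (b). This proves the claim, and shows that $V$ is the image of $U$ at the leaf.

Let $K$ be the final value of $k$. Then $|u|=\max\{K,|w|\}$, which gives the number of fresh flips. The first inequality of Lemma~\ref{lem:gap}, applied along the path, and~\eqref{eq:valid} give $p-V\le\theta-U\le(1+\gamma)2^{1-|w|}$. The second, applied to the last step, gives $p-V\le(1+\gamma)2^{1-K}$. Finally, at the leaf $v$ we have $0\le Z<N_v(K)\le2^Kp$, so $2^Kp\ge1$.
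\end{proof}

From now on, let $t$ be the length of $u$ after the loop in \textsc{Recycle}, let $(\theta',w')$ be the returned state, and put $\eta=1-q/p\in[2^{-b-2},2^{-b}]$. The numbers $p$, $q$, and $\eta$ are determined by $X$. Appending flips to $u$ does not change $V$. If none is appended, \eqref{eq:gap} applies with $|u|=t$. Otherwise $V$ and $q$ lie in one cell of length $2^{1-t}$. Hence
\begin{equation}\label{eq:two}
p-V\le(1+\gamma)2^{1-t}\qquad\text{or}\qquad|V-q|\le2^{1-t}.
\end{equation}

\begin{proposition}\label{prop:recycle}
A restart occurs exactly when $V\ge q$, which has probability $\eta$ given $X$. The returned state is valid given $X$ and no restart. It is also valid given a restart and everything read so far. It belongs to a set of at most $(b+5)2^{b+3}$ states that depends only on $b$.
\end{proposition}
\begin{proof}
After the loop, the cell of $u$ contains $V$ and does not have $q$ in its interior. So it lies in $[0,q)$ if $V<q$, and in $[q,1)$ otherwise. This proves the first claim. After a restart the new point consists of unread flips only, so the state is valid.

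Suppose $V<q$. The cell of $u$ lies in $[0,2^{-z})$, so $u$ begins with $z$ zeros and $|w'|=t-z$. The new point is $2^zV$, which is uniform on $[0,\theta')$. Either case of~\eqref{eq:two} gives $q-V\le(1+\gamma)2^{1-t}$, and multiplying by $2^z$ gives~\eqref{eq:valid}.

It remains to count states. The number $\theta'$ is a multiple of $2^{-b-3}$, so it has at most $2^{b+2}$ values. We claim that $|w'|\le b+4$. This is clear after a restart, so again let $V<q$. If a flip was appended, then $q$ is a multiple of $2^{-z-b-3}$ but not of $2^{1-t}$, so $t-z\le b+3$. If none was appended, then $\eta p\le p-V\le(1+\gamma)2^{1-t}$. Since $2^{-z}<2p$, we get $2^{t-z}<4(1+\gamma)/\eta<2^{b+5}$, proving the claim.

Given the state, its point is uniform on the cell of $w'$. Validity and $\gamma\le\frac14$ therefore imply that the integer with binary digits $w'$ lies in $[2^{|w'|}\theta'-\frac52,\ 2^{|w'|}\theta'-1]$. So $w'$ is determined by $\theta'$, $|w'|$, and one more bit.
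\end{proof}

\subsection{Analysis of Entropy Loss}

We use the elementary bound
\begin{equation}\label{eq:sum}
\sum_{k\ge0}\min\{1,\,y2^{-k}\}\le2+\lg y\qquad(y\ge1).
\end{equation}
Indeed, if $y=2^jc$ with $j\in\Nat$ and $c\in[1,2)$, the sum is $j+1+c$, and $c-1\le\lg c$.

Define the potential $\Phi=|w|+\lg\theta$, and define $\Phi'$ likewise for the returned state. The potential measures the randomness that has been drawn but not yet used.

\begin{proposition}\label{prop:potential}
Every valid state has $\E[\Phi]\le2+\lg(1+\gamma)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:valid}, $|w|>k$ implies $\theta-U\le(1+\gamma)2^{-k}$, which has probability at most $(1+\gamma)2^{-k}/\theta$. Sum over $k$ using~\eqref{eq:sum}.
\end{proof}

\begin{theorem}\label{thm:one}
Let $D=t+\lg p-\Phi'$. The call reads exactly $\lg(1/f(X))+\Phi'-\Phi+D$ fresh flips, and
\[
\E[D\mid X]\le(b+6)2^{-b}.
\]
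If there is no restart, $D$ is determined by $X$.
\end{theorem}
\begin{proof}
The call reads $t-|w|$ flips, which equals the stated expression. Without a restart, $\Phi'=t+\lg q$ and $D=-\lg(1-\eta)$.

Given $X$ and a restart, $\Phi'=0$ and $V$ is uniform on $[q,p)$, an interval of length $\eta p$. By~\eqref{eq:two}, the event $t>k$ then has probability at most $(2+\gamma)2^{-k}/(\eta p)$. By~\eqref{eq:sum}, the conditional mean of $D=t+\lg p$ is at most $4+\lg(1/\eta)$. Altogether,
\[
\E[D\mid X]\le(1-\eta)\lg\frac1{1-\eta}+\eta\Big(4+\lg\frac1\eta\Big)\le\eta\Big(6+\lg\frac1\eta\Big).
\]
The right side increases with $\eta$ on $(0,1]$, and $\eta\le2^{-b}$.
\end{proof}

\subsection{Analysis of Complexity}

All costs are controlled by $X$ and $t$. Put $\Lambda=\max\{1,\,t/\log X\}$.

\begin{lemma}\label{lem:tail}
For every $k\geq1$,
\begin{equation}\label{eq:tail}
\Pr\big(t=k\text{ and }t>3\lg(X+2)\big)\le13\cdot2^{-2k/3}.
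\end{equation}
Consequently, if $0<\psi(0)\le\psi(x)\le\psi(0)\poly(\log x)$ for all $x$, then $\E[\psi(X)\poly(\Lambda)]=O(\E[\psi(X)])$.
\end{lemma}
\begin{proof}
By~\eqref{eq:two}, $\Pr(X=x,\ t\ge k)\le f(x)\,(3+\gamma)2^{1-k}/(\theta f(x))\le13\cdot2^{-k}$. Fewer than $2^{k/3}$ values of $x$ satisfy $3\lg(x+2)<k$, which proves~\eqref{eq:tail}.

On the event $t\le3\lg(X+2)$ we have $\Lambda=O(1)$. On its complement, $\psi(X)\poly(\Lambda)\le\psi(0)\poly(t)$, and by~\eqref{eq:tail} this contributes $O(\psi(0))$ to the expectation.
\end{proof}

\begin{theorem}\label{thm:time}
Suppose $\theta$ and $w$ have $O(b)$ bits and $g\le b$. In expectation, \textsc{Sample} makes $O(\E[\log X])$ queries and arithmetic operations, and its temporary space and operand length are $O(b+\E[\log X])$. For an efficient oracle, its expected time is
\[
O\Big(\E\big[\cost(X,2^b)+\log X\cdot\cost(X,(X+1)/\gamma)\big]\Big).
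\]
\end{theorem}
\begin{proof}
Each iteration of \textsc{Search} increments $k$ or descends the tree, so there are at most $t+O(\log X)=O(\Lambda\log X)$ iterations. Each evaluates at most four quotas, with indices at most $2X$ and precision $O(\Lambda\log X+g)$. By~\eqref{eq:gap}, $\lg(1/f(X))\le t$, so the same bounds cover the low-precision part of \textsc{RoundDown}.

The loop in \textsc{Recycle} runs while $u$ is a proper prefix of the shortest binary expansion of $q$. After one comparison, each of its at most $t$ steps compares a single bit. What remains is two queries of precision at most $t+b+7$ and $O(1)$ operations on $O(t+b)$-bit numbers. These include packing and unpacking the state as in Proposition~\ref{prop:recycle}.

Thus there are $O(\Lambda\log X)$ operations, and the space is $O(b+t+\log X)=O(b+\Lambda\log X)$. Lemma~\ref{lem:tail} with $\psi(x)=\log x$ gives the first claims. For the time, let $\psi(x)=\cost(x,2^b)+\log x\cdot\cost(x,(x+1)/\gamma)$. Efficiency and $t+b\le2\max\{t,b\}$ bound the total cost by $\psi(X)\poly(\Lambda)$. Efficiency also shows that $\psi$ satisfies the hypothesis of Lemma~\ref{lem:tail}.
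\end{proof}

\section{Online Random Sampling Analysis}\label{sec:loop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the external randomness, so that each oracle is a function of the earlier outputs. Let $D_i$ be the variable $D$ of round $i$, and let $\Phi_i$ be the potential after that round. Let $\mathcal R_i$ record the outputs, the restarts, and the values $D_j$ of the first $i$ rounds. By induction, using Propositions~\ref{prop:search} and~\ref{prop:recycle} and the last claim of Theorem~\ref{thm:one}, the record $\mathcal R_i$ determines the current $\theta$, the state is valid given $\mathcal R_i$, and $X_{i+1}\sim F_{i+1}$ given $\mathcal R_i$. In particular, the sampler is exact.

It also follows that the law of $(X_{i+1},\dots,X_n)$ given $\mathcal R_i$ depends only on $X_{\le i}=(X_1,\dots,X_i)$. So $D_i$ is independent of the later outputs given $X_{\le i}$, and Theorem~\ref{thm:one} gives $\E[D_i\mid X_{\le n}]\le(b_i+6)2^{-b_i}$. The flip counts in that theorem telescope, with $\Phi_0=0$. Proposition~\ref{prop:potential} now yields
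\begin{equation}\label{eq:total}
\E[T_n\mid X_{\le n}]-\sum_{i=1}^n\lg\frac1{f_i(X_i)}
=\E\Big[\Phi_n+\sum_{i=1}^nD_i\,\Big|\,X_{\le n}\Big]
\le2+\lg(1+\gamma)+\sum_{i=1}^n(b_i+6)2^{-b_i}.
\end{equation}
Each value $a$ taken by $a_i$ is at least $3$ and occurs for $2^{a-g-1}$ indices $i$. For these indices, $b_i+6\le5a$ and $2^{-b_i}\le2^{-a}a^{-3}$. The last sum in~\eqref{eq:total} is therefore at most $\frac52\gamma\sum_{a\ge3}a^{-2}<\gamma$. The right side of~\eqref{eq:total} is at most $2+3\gamma\le2+\delta$.

By Proposition~\ref{prop:recycle}, the pair $(\theta,w)$ takes $b_i+O(\log b_i)=\lg(i/\delta)+O(\log\log(i/\delta))$ bits. A self-delimiting counter adds $\lg i+O(\log\log i)$ bits. The remaining claims follow from Theorem~\ref{thm:time}, because $b_i$ is nondecreasing and $g\le b_i=O(\log(i/\delta))$.
\end{proof}

\begin{corollary}\label{cor:overall}
The largest amount of space used during the first $n$ rounds has expectation
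\[
O\big(\log(n/\delta)+\E[\max\nolimits_{i\le n}\log X_i]\big).
\]
\end{corollary}
\begin{proof}
Round $i$ uses $O(b_n+t_i+\log X_i)$ bits, where $t_i$ is its value of $t$. Let $t_i'=t_i$ if $t_i>3\lg(X_i+2)$, and $t_i'=0$ otherwise. By~\eqref{eq:tail} and a union bound, $\Pr(\max_it_i'\ge k)=O(n2^{-2k/3})$. Hence $\E[\max_it_i']=O(\log n)$.
\end{proof}

\begin{remark}
The bounded-space configuration of~\cite{DHS26} improves in the same way. For $\epsilon\in(0,1]$, stop the counter at $\lceil1/\epsilon\rceil$. The terms $(b_i+6)2^{-b_i}$ are nonincreasing and sum to less than $1$, so the frozen term is at most $\epsilon$. Then~\eqref{eq:total} gives $L_n\le\epsilon n+2+\delta$, with $O(\log(1/(\epsilon\delta)))$ bits of persistent space.
\end{remark}

\section{Space and Precision Lower Bounds}

We now consider an arbitrary exact sampler, with a countable set of states and initial state $s_0$. In each round it applies the same deterministic rule to its state, its input, and the flips it reads, and it halts almost surely with an output and a new state. We write $s_i$ for the state after round $i$. A sampler that knows the round number is covered by including that number in the state. Time and temporary space are unrestricted.

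For each $M\ge1$, fix one input describing the \emph{fair die}, the uniform distribution on $\{0,\dots,M-1\}$. Only Proposition~\ref{prop:precision} needs other inputs or uses the oracle interface. Throughout this section we assume that $L_n\le2+\delta$ for every $n$ and every adaptive choice of fair dice, where $\delta\le1$.

\subsection{Discarded Information}

We use a particular state information content in the sense of~\cite{DS26b}. Define
\[
h(s)=\lg\,\sup\frac{\Pr(\text{started at $s$ on inputs $F_1,\dots,F_j$, the sampler outputs }x_1,\dots,x_j)}{f_1(x_1)\cdots f_j(x_j)}.
\]
The supremum is over all $j\ge0$, all inputs, and all outputs of positive target probability. Taking $j=0$ shows that $h\ge0$, and exactness gives $h(s_0)=0$. Suppose that on input $F$, some string of $c$ flips leads from a reachable state $s$ to the state $s'$ with output $x$. Then $f(x)>0$ by exactness. Prepending this transition to any continuation from $s'$ shows that
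\begin{equation}\label{eq:h}
h(s')\le h(s)+c+\lg f(x).
\end{equation}
In particular, $h$ is finite on reachable states. Along a run, put $P_i=f_1(X_1)\cdots f_i(X_i)$ and
\[
y_i=(T_i-T_{i-1})+\lg f_i(X_i)+h(s_{i-1})-h(s_i),\qquad Y_m=\sum_{i=1}^my_i=T_m+\lg P_m-h(s_m).
\]
By~\eqref{eq:h}, $y_i\ge0$. We think of $y_i$ as the information discarded in round $i$. It is immediate that $\E[Y_m]\le2+\delta$. The next theorem removes the $2$.

\begin{theorem}\label{thm:additive}
For every fixed sequence of $m$ fair dice, $\E[Y_m]\le6\delta$.
\end{theorem}
\begin{proof}
We continue the given sequence with dice that force about two more bits of loss. Let $W$ be the string of flips read in the first $m$ rounds. For $j\ge m$, let
\[
\sigma_j(\omega)=\Pr(W=\omega\mid X_{\le j}),\qquad\sigma_j^*=\max_\omega\sigma_j(\omega).
\]
The later dice will be functions of the earlier outputs, so the observed outputs have probability $P_j$. The definition of $h$ gives $P_j\sigma_j(W)\le2^{-T_m}\,2^{h(s_m)}P_j/P_m$, that is, $\sigma_j(W)\le2^{-Y_m}$. Therefore
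\begin{equation}\label{eq:post}
H(\sigma_j)=\E\big[\lg(1/\sigma_j(W))\mid X_{\le j}\big]\ge\E[Y_m\mid X_{\le j}].
\end{equation}

\emph{Choosing the dice.} Fix an integer $r\ge1$ and put $\zeta=2^{-r}$. In round $j+1>m$, request a die with $M_{j+1}$ sides, where $M_{j+1}$ and $k_{j+1}\in\Nat$ are chosen from $X_{\le j}$ so that
\[
1-\tfrac23\zeta\le2^{k_{j+1}}P_j\sigma_j^*/M_{j+1}\le1-\tfrac13\zeta .
\]
Such an integer $M_{j+1}$ exists once $k_{j+1}$ is large enough. By martingale convergence, $\sigma_j$ almost surely tends pointwise to the conditional law of $W$ given all the outputs. By Scheff\'e's lemma it converges in $\ell_1$, so $\sigma_j^*$ has a positive limit and $\sigma^*_{j+1}/\sigma^*_j\to1$. Since $P_{j+1}=P_j/M_{j+1}$, almost surely the event
\[
G_j=\{1-\zeta<2^{k_j}P_j\sigma_j^*<1\}
\]
holds for all large $j$. This event is determined by $X_{\le j}$.

\emph{The loss on $G_j$.} Fix an output sequence $\mathbf x$ in $G_j$, and drop the subscript $j$ from $k,P,\sigma,T$. For any $\omega$ and $a\in\Nat$, the event $\{X_{\le j}=\mathbf x,\ W=\omega,\ T\le k+a\}$ is determined by the first $k+a$ flips. Its probability is thus a multiple of $2^{-k-a}$. It is also at most $P\sigma^*<2^{-k}$, and hence at most $2^{-k}(1-2^{-a})$.

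Taking $a=0$ shows that $T\ge k+1$ whenever the outputs are $\mathbf x$. For a string $\omega^*$ with $\sigma(\omega^*)=\sigma^*$, and for $0\le a<r$, we get
\[
\Pr(T>k+a\mid\mathbf x,\omega^*)\ge1-\frac{1-2^{-a}}{1-\zeta}\ge2^{-a}-\zeta .
\]
Summing gives $\E[T\mid\mathbf x,\omega^*]\ge k+2-(r+2)\zeta$. On $G_j$ we also have $k+\lg P\ge\lg(1/\sigma^*)+\lg(1-\zeta)$. Finally, $2^{-T}\le P\sigma(W)$ always, because the $T$ flips read determine both $W$ and the outputs. With $\xi=(r+2)\zeta-\lg(1-\zeta)$, these facts give
\[
\E[T+\lg P\mid\mathbf x,\omega]+\xi\ge
\begin{cases}
\lg(1/\sigma^*)+2&\text{if }\omega=\omega^*,\\
\max\{\lg(1/\sigma^*)+1,\ \lg(1/\sigma(\omega))\}&\text{otherwise.}
\end{cases}
\]
Let $\ell=\E[T+\lg P\mid\mathbf x]$. Average over $\omega$, once with each term of the maximum. Using $\lg(1/\sigma^*)\ge\frac75(1-\sigma^*)$, we obtain
\begin{align*}
\ell+\xi&\ge\lg(1/\sigma^*)+1+\sigma^*\ge2+\tfrac25(1-\sigma^*),\\
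\ell+\xi&\ge H(\sigma)+2\sigma^*=2+H(\sigma)-2(1-\sigma^*).
\end{align*}
Adding these with weights $\frac56$ and $\frac16$ gives $\ell\ge2+H(\sigma)/6-\xi$.

\emph{Conclusion.} Outside $G_j$ we still have $T_j+\lg P_j\ge0$. By~\eqref{eq:post},
\[
2+\delta\ge L_j\ge\E\big[\mathbf 1_{G_j}(2+Y_m/6)\big]-\xi .
\]
Let $j\to\infty$ and apply Fatou's lemma. Then let $r\to\infty$, so that $\xi\to0$.
\end{proof}

By averaging and monotone convergence, any random sequence of dice independent of the flips satisfies
\begin{equation}\label{eq:budget}
\sum_{i\ge1}\E[y_i]\le6\delta .
\end{equation}

\subsection{Oracle Precision}

\begin{proposition}\label{prop:precision}
Suppose the sampler is exact for all CDF oracles, and run it with a fair coin as every target. Let $\kappa_i$ be the least positive integer bounding the precision of all queries in round $i$. Then $\sum_i\E[2^{-\kappa_i}]\le6\delta$.
\end{proposition}
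\begin{proof}
An oracle for the fair coin has $\phi(0,0)\in\{0,1\}$, $\phi(0,k)=\frac12$ for $k\ge1$, and $\phi(x,k)=1$ for $x\ge1$. Consider the distribution on $\{0,1\}$ that gives the observed value $X_i$ probability $(1-2^{-\kappa_i})/2$. It has an oracle that agrees with $\phi$ up to precision $\kappa_i$. On that oracle the same flips lead from $s_{i-1}$ to $s_i$ with the same output. Applying~\eqref{eq:h} to this transition gives $y_i\ge-\lg(1-2^{-\kappa_i})\ge2^{-\kappa_i}$. Now use~\eqref{eq:budget}.
\end{proof}

\subsection{Persistent Space}

Let the numbers of sides $M_1,M_2,\dots$ be independent and uniform on $\{A,\dots,2A-1\}$, for a large integer $A$. For a finite nonempty set $\Gamma$ of reachable states, call round $i$ \emph{$\Gamma$-cheap} if $s_i\in\Gamma$ and $y_i<1/(8|\Gamma|)$.

\begin{lemma}\label{lem:cheap}
If $A\ge4|\Gamma|$, then given the earlier rounds, round $i$ is $\Gamma$-cheap with probability at most $\frac12$.
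\end{lemma}
\begin{proof}
Modulo $1$ we have $\lg M_i\equiv h(s_{i-1})-h(s_i)-y_i$. In a cheap round, $\lg M_i$ therefore lies in one of $|\Gamma|$ arcs of $\mathbb R/\mathbb Z$. These arcs have length $1/(8|\Gamma|)$ and are determined by $s_{i-1}$. The $A$ possible values of $\lg M_i$ are at least $1/(2A)$ apart on the circle, so each arc contains at most $A/(4|\Gamma|)+1$ of them. The probability is at most $\frac14+|\Gamma|/A\le\frac12$.
\end{proof}

Let $R_i$ be the set of states reachable after exactly $i$ rounds.

\begin{proposition}\label{prop:states}
We have $\sum_{i\ge1}1/|R_i|\le96\delta$.
\end{proposition}
\begin{proof}
Fix $n$, and take $A\ge4|R_i|$ for all $i\le n$ with $R_i$ finite. For these $i$, Lemma~\ref{lem:cheap} with $\Gamma=R_i$ gives $\E[y_i]\ge1/(16|R_i|)$. Apply~\eqref{eq:budget} and let $n\to\infty$.
\end{proof}

The sets $R_i$ could overlap heavily, so this does not yet show that the round counter is needed. The next proof shows that a run must eventually leave every finite set of states. To do so it has to cross many disjoint layers of states, and a layer can be crossed cheaply only if it is large.

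\begin{proposition}\label{prop:clock}
If $S=|R_0\cup\dots\cup R_n|$ is finite, where $n\geq 1$, then $384\,\delta\,S\,(\lg S+9)^2\ge n^2$.
\end{proposition}
\begin{proof}
Let $R=R_0\cup\dots\cup R_n$ and take $A=4S$. Let $\tau$ be the first round with $s_\tau\notin R$. On the event $\tau\ge i$, if round $i$ is not $R$-cheap then $\tau=i$ or $y_i\ge1/(8S)$. Lemma~\ref{lem:cheap} and Markov's inequality give
\[
\tfrac12\Pr(\tau\ge i)\le\Pr(\tau=i)+8S\,\E[y_i].
\]
Summing and using~\eqref{eq:budget}, we get $\E[\tau]\le2+96S\delta\le98S$.

Let the \emph{depth} of a state be the least $i$ for which it lies in $R_i$. Since every round uses the same rule, the depth grows by at most one per round. Put $r=\lceil\lg(196S)\rceil\le\lg S+9$ and $J=\lfloor n/r\rfloor$. For $1\le j\le J$, let $\Gamma_j$ be the set of states with depth in $((j-1)r,\,jr]$. These are disjoint subsets of $R$.

Almost surely $\tau$ is finite, so the run reaches depth $jr$ before round $\tau$. The round in which it first does so and the $r-1$ preceding rounds all end in $\Gamma_j$. In particular, $\Gamma_j$ is nonempty. By Lemma~\ref{lem:cheap}, the probability that some round $i\le\tau$ begins a block of $r$ consecutive $\Gamma_j$-cheap rounds is at most
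\[
\sum_{i\ge1}\Pr(\tau\ge i)\,2^{-r}=2^{-r}\,\E[\tau]\le\tfrac12 .
\]
So with probability at least $\frac12$, some round $i$ ends in $\Gamma_j$ and has $y_i\ge1/(8|\Gamma_j|)$. Different $j$ give different rounds. By~\eqref{eq:budget} and the Cauchy--Schwarz inequality,
\[
6\delta\ge\sum_{j=1}^J\frac1{16|\Gamma_j|}\ge\frac{J^2}{16S}.
\]
If $n\ge r$, then $J\ge n/(2r)$ and the claim follows. If $n<r$, it follows from $96\delta S\ge96\delta|R_1|\ge1$, which holds by Proposition~\ref{prop:states}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Proposition~\ref{prop:precision} gives $6\delta\ge\E[2^{-\kappa_1}]>0$. With Jensen's inequality it also gives $\frac1n\sum_{i\le n}\E[\kappa_i]\ge\lg(n/(6\delta))$, which proves (i).

There are fewer than $2^{B+1}$ strings of at most $B$ bits. By Proposition~\ref{prop:states}, some $i\le n$ has $|R_i|\ge n/(96\delta)$. A free round number does not distinguish the states in $R_i$, so this proves (ii).

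For (iii), the stored bits must distinguish all $S$ states of $R_0\cup\dots\cup R_n$. Either $S\ge n^2/\delta$, or Proposition~\ref{prop:clock} gives $S\ge n^2/\big(384\,\delta\,(\lg(n^2/\delta)+9)^2\big)$.
\end{proof}

\appendix

\section{Algorithm Quota: Proof of Proposition~\ref{prop:quota}}\label{app:quota}

We underestimate $2^kp_v$ by a margin that increases with the depth. Let $\mu_d=\gamma(1-2^{-d})$, so that $\gamma/2\le\mu_d<\gamma$ for $d\ge1$. For a node $v=[x^-,x^+]$ of depth $d$, put $j=k+d+g+4$ and let $\theta_j$ be $\theta$ truncated to $j$ fractional bits. Compute
\[
c_v(k)=2^k\theta_j\big(\phi(x^+,j)-\phi(x^--1,j)\big)-\frac{\mu_d+\mu_{d+1}}2,\qquad N_v(k)=\max\{0,\lfloor c_v(k)\rfloor\}.
\]
The cost is as claimed, since only the leading bits of $\theta$ are read. The first term of $c_v(k)$ differs from $2^kp_v$ by at most $3\cdot2^{k-j}<\gamma2^{-d-2}=(\mu_{d+1}-\mu_d)/2$. Hence
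\[
2^kp_v-\mu_{d+1}\le c_v(k)\le2^kp_v-\mu_d .
\]
This gives~\eqref{q1}, and it gives $N_v(0)=0$ because $p_v\le1$. Next, $2c_v(k)\le2^{k+1}p_v-\gamma\le c_v(k+1)$, which gives~\eqref{q2}. Finally, each of $c_{v0}(k)$, $c_{v1}(k)$, and their sum is at most $2^kp_v-\mu_{d+1}\le c_v(k)$. So the integer $N_{v0}(k)+N_{v1}(k)$ is at most $\max\{0,c_v(k)\}$, which gives~\eqref{q3}.\qed

\section{Algorithm RoundDown: Proof of Proposition~\ref{prop:round}}\label{app:round}

We first find the scale of $f(x)$, as in \textsc{EstimatePMF} of~\cite{DHS26}. Try $j=0,1,\dots$ until $\phi(x,j)-\phi(x-1,j)\ge3\cdot2^{-j}$. This difference is within $2\cdot2^{-j}$ of $f(x)$. The loop therefore stops with $j\le\lceil\lg(5/f(x))\rceil$ and $f(x)>2^{-j}$. Now let
\[
\hat f=\phi(x,j+b+3)-\phi(x-1,j+b+3),
\]
so that $|\hat f-f(x)|<2^{-b-2}f(x)$. Let $q$ be $\theta\hat f\,(1-2^{-b-1})$ truncated to $b+3$ significant bits. Truncation loses a fraction less than $2^{-b-2}$, so
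\[
1-2^{-b}\le(1-2^{-b-2})^2(1-2^{-b-1})\le\frac q{\theta f(x)}\le(1+2^{-b-2})(1-2^{-b-1})\le1-2^{-b-2}.
\]
The cost bounds follow from the bound on $j$.\qed

\begin{thebibliography}{DHS26}

\bibitem[DHS26]{DHS26}
T.~L. Draper, D.~G. Harris, and F.~A. Saad.
Online random sampling with real probabilities.
arXiv:2607.13828, 2026.

\bibitem[DS26a]{DS26a}
T.~L. Draper and F.~A. Saad.
Efficient online random sampling via randomness recycling.
In \emph{Proc.\ ACM-SIAM Symposium on Discrete Algorithms}, pages 2473--2511, 2026.

\bibitem[DS26b]{DS26b}
T.~L. Draper and F.~A. Saad.
Space--entropy lower bounds for random sampling.
arXiv:2607.14503, 2026.

\bibitem[HH97]{HH97}
T.~S. Han and M.~Hoshi.
Interval algorithm for random number generation.
\emph{IEEE Transactions on Information Theory}, 43(2):599--611, 1997.

\bibitem[KS22]{KS22}
D.~Kozen and M.~Soloviev.
Coalgebraic tools for randomness-conserving protocols.
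\emph{Journal of Logical and Algebraic Methods in Programming}, 125, 2022.

\bibitem[KY76]{KY76}
D.~E. Knuth and A.~C. Yao.
The complexity of nonuniform random number generation.
In \emph{Algorithms and Complexity: New Directions and Recent Results}, pages 357--428. Academic Press, 1976.

\bibitem[SL25]{SL25}
F.~A. Saad and W.~Lee.
Random variate generation with formal guarantees.
\emph{Proceedings of the ACM on Programming Languages}, 9(PLDI), 2025. arXiv:2507.13494.

\bibitem[UL03]{UL03}
T.~Uyematsu and Y.~Li.
Two algorithms for random number generation implemented by using arithmetic of limited precision.
\emph{IEICE Transactions on Fundamentals}, E86-A(10), 2003.

\end{thebibliography}

\end{document}
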